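\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\half}{\mathbb{H}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\st}{\: : \:}
\newcommand{\head}[1]{\smallskip\noindent{\bfseries\boldmath #1 }\nopagebreak[4]}
\newcommand{\qed}{\nopagebreak[4]\hfill\rule{2mm}{2.5mm}\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\bfseries A short proof that random simple curves\\ embed Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McMullen and Torkaman have shown that random simple closed geodesics give a proper embedding of Teichm\"uller space into the space of geodesic currents. We give a short proof that uses no coordinates. Injectivity comes from the sign of a single integral, and properness from a volume--preserving map built out of Dehn twists.
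\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Fix a closed oriented surface $\Sigma_g$ of genus $g \ge 2$, with Teichm\"uller space $\cT_g$ and mapping class group $\Mod_g$. Let $\cC_g$ be its cone of geodesic currents and $\ML_g \subset \cC_g$ its space of measured laminations. We write $i(C,C')$ for the intersection pairing and $\ell_X(C)$ for length on $X \in \cT_g$.

This note gives a new proof of the main theorem of \cite{MT}.

\head{Random simple curves.}
Integrating the unit ball of $\ell_X$ against the Thurston measure $dV$ produces a current
\[
	S_X = \int_{B_X} C \, dV(C), \qquad B_X = \{C \in \ML_g \st \ell_X(C) \le 1\}.
\]
Up to a positive factor, it is the limit as $T \to \infty$ of the rescaled average of the integral multicurves of length less than $T$ on $X$. We will prove (\S\ref{sec:main}):

\begin{theorem}[McMullen--Torkaman]
\label{thm:main}
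The formula
\[
	\sigma(X) = S_X / i(S_X,S_X)^{1/2}
\]
defines a proper embedding of $\cT_g$ into $\{C \in \cC_g \st i(C,C)=1\}$.
\end{theorem}

\head{Injectivity.}
If $\sigma(X)=\sigma(Y)$, then $B_X$ and some dilate $tB_Y$ integrate to the same current. The linear function $\ell_Y/t - \ell_X$ therefore has the same integral over both sets. But it is positive on $B_X \setminus tB_Y$ and negative on $tB_Y \setminus B_X$. So the two sets coincide, and $X=Y$ (\S\ref{sec:inj}).

\head{Properness.}
Let $\sys(X)$ be the length of a shortest closed geodesic on $X$; such a geodesic is always simple. The main issue is to show that $\sigma(X)$ diverges as $\sys(X) \to 0$. This follows from:

\begin{theorem}
\label{thm:thin}
There are constants $\epsilon>0$ and $c_g>0$ such that, if $\alpha$ is a closed geodesic on $X \in \cT_g$ with $\ell_X(\alpha) = \sys(X) \le \epsilon$, then
\[
	i(\sigma(X),\gamma) \ge c_g \, \frac{i(\alpha,\gamma)}{\sqrt{\sys(X)}}
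\]
for every simple closed curve $\gamma$.
\end{theorem}

The idea is to twist each $C \in B_X$ around $\alpha$ until it has picked up about $1/\sys(X)$ copies of $\alpha$. The number of twists needed depends only on $i(C,\alpha)$, which twisting does not change, so this operation preserves volume. It also sends $B_X$ into $3B_X$. Hence the mean of $i(C,\gamma)$ over $B_X$ is at least a constant times $i(\alpha,\gamma)/\sys(X)$ (\S\ref{sec:twist}). On the other hand, the Margulis lemma shows that $i(C,C')^{1/2} = O(\sys(X)^{-1/2})$ for $C,C' \in B_X$ (\S\ref{sec:i}).

\head{Notes and references.}
In \cite{MT}, properness is deduced from estimates for intersection numbers and lengths in Dehn coordinates, developed in \S\S2--7 of that paper. Injectivity is quoted from Erlandsson and Souto \cite[Theorem 1.4]{ES}, whose approach goes through the unique ergodicity of almost every lamination. None of these results is used below. The estimates of \cite{MT} give more than Theorem \ref{thm:main} requires: they gain a logarithmic factor in the rate of divergence, and they are used to study the boundary of $\sigma(\cT_g)$. We do not pursue these points.

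That a typical point of $B_X$ has twist of order $1/\ell_X(\alpha)$ about a short curve $\alpha$ is visible in Mirzakhani's length estimate \cite[\S3]{Mir}, and it also drives the proof in \cite{MT}. Here it is exploited through the invariance of $dV$ instead. Proposition \ref{prop:i} is a weak form of a theorem of Torkaman \cite[Theorem 1.1]{Tor}; our proof adds the Margulis lemma to the elementary count in \cite[\S2]{Tor}. The compactness argument for the thick part in \S\ref{sec:main} follows \cite[\S8]{MT}. The argument for injectivity is modeled on the bathtub principle \cite[Theorem 1.14]{LL} and on Lutwak's use of dual mixed volumes to study centroid bodies \cite{Lut}.

\section{Laminations and volume}
\label{sec:back}

This section lists the classical facts we rely on, and checks:

\begin{prop}
\label{prop:cont}
The map $\sigma$ is well defined, continuous and $\Mod_g$--equivariant, and $i(\sigma(X),C)>0$ for every nonzero $C \in \ML_g$.
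\end{prop}

\head{Currents.}
A current is a $\pi_1(\Sigma_g)$--invariant Radon measure on the space of geodesics in the universal cover. The weak* topology on $\cC_g$ is metrizable. The functions $i(C,C')$ and $\ell_X(C)$ are jointly continuous, $\Mod_g$--invariant, and linear in each current \cite{Bon}. Weighted simple closed curves are dense in $\ML_g$, and $\proj\ML_g$ and $B_X$ are compact.

\head{The Thurston measure.}
The space $\ML_g$ is a piecewise linear manifold of dimension $N = 6g-6$, and $dV$ is Lebesgue measure in its natural charts (see e.g.\ \cite{ESbook}). This measure is $\Mod_g$--invariant, finite on compact sets and positive on nonempty open sets, and $\Vol(tA) = t^N \Vol(A)$. For a simple closed curve $\alpha$, the locus $i(C,\alpha)=0$ is piecewise linear of dimension $N-1$, so it has measure zero.

The integral defining $S_X$ is an integral of measures. It commutes with continuous linear functions on $\cC_g$, such as $\ell_Y$ and $i(\cdot,C')$, as one sees by approximating $dV|B_X$ by finitely supported measures. By scaling,
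\begin{equation}
\label{eq:scale}
	\int_{tB_X} C \, dV(C) = t^{N+1} S_X \qquad \text{for all $t>0$.}
\end{equation}

\head{Hyperbolic surfaces.}
We use four standard results.
\begin{enumerate}
\item[(A)]
If $\ell_X$ and $\ell_Y$ are proportional on simple closed curves, then $X=Y$ \cite[Expos\'e 7]{FLP}.
\item[(B)]
There are simple closed curves $\gamma_1,\ldots,\gamma_k$ (any filling system) such that $\sum i(C,\gamma_j)>0$ for all nonzero $C \in \ML_g$, and $X \mapsto \sum \ell_X(\gamma_j)$ is proper on $\cT_g$ \cite[Lemma 3.1]{Ker}.
\item[(C)]
(Mumford.) For each $r>0$, the locus $\sys(X) \ge r$ is covered by the $\Mod_g$--translates of a compact subset of $\cT_g$ \cite{Mum}.
\item[(D)]
(Margulis.) There is a universal $\epsilon>0$ such that, for any $X = \half/\Gamma$ in $\cT_g$ and any $p \in \half$, the elements $h \in \Gamma$ with $d(p,hp) \le 10\epsilon$ lie in a single cyclic subgroup of $\Gamma$ \cite[Ch.~D]{BP}.
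\end{enumerate}
This value of $\epsilon$ is fixed from now on.

\head{Dehn twists.}
Let $\alpha$ and $\gamma$ be simple closed curves, and let $\tw_\alpha \in \Mod_g$ be the Dehn twist about $\alpha$. For $C \in \ML_g$ and $n \ge 0$ we have
\begin{align}
\label{eq:twl}
	\ell_X(\tw_\alpha^n C) &\le \ell_X(C) + n \, i(C,\alpha) \, \ell_X(\alpha), \\
\label{eq:twi}
	n \, i(C,\alpha) \, i(\alpha,\gamma) &\le i(C,\gamma) + i(\tw_\alpha^n C,\gamma).
\end{align}
By homogeneity and density, it is enough to know these when $C$ is a simple closed curve. Then (\ref{eq:twl}) holds because $\tw_\alpha^n C$ is obtained from $C$ by inserting $n$ circuits of $\alpha$ at each crossing, and (\ref{eq:twi}) is the textbook inequality \cite[Proposition 3.4]{FM}.

\head{Proof of Proposition \ref{prop:cont}.}
Let $C \in \ML_g$ be nonzero. The set of laminations $C'$ with $\ell_X(C')<1$ and $i(C',C)>0$ is open, and it is nonempty by (B). Thus $i(S_X,C)>0$. Integrating over $C \in B_X$ gives $i(S_X,S_X)>0$, so $\sigma(X)$ is defined. Equivariance follows from the invariance of $dV$.

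Given $K>1$, every $Y$ close enough to $X$ is $K$--bilipschitz to $X$ as a marked surface. Then $K^{-1}B_X \subset B_Y \subset KB_X$, and (\ref{eq:scale}) gives
\[
	K^{-N-1} S_X \le S_Y \le K^{N+1} S_X
\]
as measures. Hence $S_X$ and $\sigma(X)$ vary continuously with $X$.
\qed

\section{Unit balls}
\label{sec:inj}

In this section we recover $B_X$, up to scale, from $\sigma(X)$, and obtain:

\begin{theorem}
\label{thm:inj}
The map $\sigma$ is injective.
\end{theorem}

\head{Proof.}
Suppose $\sigma(X)=\sigma(Y)$, so that $S_X = t^{N+1} S_Y$ for some $t>0$. By (\ref{eq:scale}), the linear function $f = \ell_Y/t - \ell_X$ has the same integral over $B_X$ as over $tB_Y$. Discarding the common part of these sets, we get
\[
	\int_{B_X \setminus tB_Y} f \, dV = \int_{tB_Y \setminus B_X} f \, dV .
\]
On the left $\ell_X \le 1 < \ell_Y/t$, so $f>0$. On the right $\ell_Y/t \le 1 < \ell_X$, so $f<0$. Both domains must therefore have measure zero.

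If $f(C) \ne 0$ for some $C \in \ML_g$, we can rescale $C$ so that $1$ lies strictly between $\ell_X(C)$ and $\ell_Y(C)/t$. A whole neighborhood of $C$ then lies in one of the two domains, which is impossible. Thus $\ell_Y = t\,\ell_X$ on $\ML_g$, and $X=Y$ by (A).
\qed

\section{Counting crossings}
\label{sec:i}

Next we bound intersection numbers in terms of lengths.

\begin{prop}
\label{prop:i}
If $s = \sys(X) \le \epsilon$, then for all $C,C' \in \ML_g$ we have
\[
	i(C,C') \le \frac{\ell_X(C) \, \ell_X(C')}{\epsilon s} .
\]
\end{prop}

\head{Proof.}
By homogeneity and density, we may take $C$ and $C'$ to be simple closed geodesics. We may also assume they are distinct, since $i(C,C)=0$. Parameterize them at unit speed by $a,b : \reals \to X$. The set
\[
	Z = \{(x,y) \in \reals^2 \st a(x)=b(y)\}
\]
is doubly periodic, with density $i(C,C')/(\ell_X(C)\ell_X(C'))$. So it suffices to show that a square $Q = I \times J$ of side $5\epsilon$ contains at most $25\epsilon/s$ points of $Z$.

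Suppose $(x_0,y_0) \in Z \cap Q$. Write $X = \half/\Gamma$, and choose lifts with $\tilde a(x_0) = \tilde b(y_0) = p$. Each $(x,y) \in Z \cap Q$ gives an $h \in \Gamma$ with $\tilde a(x) = h \tilde b(y)$. This element determines $(x,y)$, since distinct lines in $\half$ meet at most once. Moreover
\[
	d(p,hp) \le |x-x_0| + |y-y_0| \le 10\epsilon .
\]
By (D), all these elements are powers $h_0^m$ of a single nontrivial $h_0 \in \Gamma$. Since $h_0$ has translation length at least $s$, we have $|m|s \le 10\epsilon$. Thus $|Z \cap Q| \le 1 + 20\epsilon/s \le 25\epsilon/s$.
\qed

\section{Twisting about a short geodesic}
\label{sec:twist}

In this section we prove Theorem \ref{thm:thin}. The main step is:

\begin{prop}
\label{prop:twist}
Let $\alpha$ be a closed geodesic on $X$ of length $s = \sys(X) \le \epsilon$. Then every simple closed curve $\gamma$ satisfies
\[
	\Vol(B_X) \, \frac{i(\alpha,\gamma)}{s} \le (1+3^{N+1}) \, i(S_X,\gamma).
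\]
\end{prop}

\head{Proof.}
On the set of full measure $U = \{C \in \ML_g \st i(C,\alpha)>0\}$, define
\[
	F(C) = \tw_\alpha^{n(C)} C,
	\qquad\text{where}\qquad
	n(C) = \left\lceil \frac{1}{s \, i(C,\alpha)} \right\rceil .
\]
The level sets of $n$ partition $U$ into countably many Borel sets. Each is invariant under $\tw_\alpha$, and on each $F$ is a fixed power of $\tw_\alpha$. Hence {\em $F$ is a volume--preserving bijection of $U$}.

Now let $C \in B_X \cap U$. Proposition \ref{prop:i} gives $i(C,\alpha) \le 1/\epsilon \le 1/s$, so
\[
	1/s \le n(C) \, i(C,\alpha) \le 2/s .
\]
By the upper bound and (\ref{eq:twl}), we have $F(C) \in 3B_X$. By the lower bound and (\ref{eq:twi}), we have
\[
	i(\alpha,\gamma)/s \le i(C,\gamma) + i(F(C),\gamma).
\]
Integrate this inequality over $B_X \cap U$. Since $F$ preserves volume, we obtain
\[
	\Vol(B_X) \, \frac{i(\alpha,\gamma)}{s}
	\le \int_{B_X} i(C,\gamma) \, dV + \int_{3B_X} i(C,\gamma) \, dV ,
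\]
and the right side equals $(1+3^{N+1}) \, i(S_X,\gamma)$ by (\ref{eq:scale}).
\qed

\head{Proof of Theorem \ref{thm:thin}.}
Integrating Proposition \ref{prop:i} over $B_X \times B_X$ gives
\[
	i(S_X,S_X)^{1/2} \le \Vol(B_X)/\sqrt{\epsilon s} .
\]
Combine this with Proposition \ref{prop:twist}. The factor $\Vol(B_X)$ cancels, and the Theorem follows with $c_g = \sqrt{\epsilon}/(1+3^{N+1})$.
\qed

\section{The embedding}
\label{sec:main}

We can now assemble the proof of the main result.

\head{Proof of Theorem \ref{thm:main}.}
The map $\sigma$ is continuous and injective by Proposition \ref{prop:cont} and Theorem \ref{thm:inj}, and $i(\sigma(X),\sigma(X))=1$ by definition. A proper continuous injection between metrizable spaces is a homeomorphism onto a closed subset, so only properness remains.

Let $P \subset \cT_g$ be the preimage under $\sigma$ of a compact subset of $\cC_g$, and choose $\gamma_1,\ldots,\gamma_k$ as in (B). Then $P$ is closed, and there is an $M>0$ such that
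\[
	\sum_j i(\sigma(X),\gamma_j) \le M \qquad \text{for all $X \in P$.}
\]
Every simple closed geodesic $\alpha$ satisfies $\sum i(\alpha,\gamma_j) \ge 1$. Thus Theorem \ref{thm:thin} implies
\[
	\sys(X) \ge r = \min(\epsilon, c_g^2/M^2) \qquad \text{for all $X \in P$.}
\]

By Proposition \ref{prop:cont}, the ratio $i(\sigma(X),C)/\ell_X(C)$ is a positive, continuous, $\Mod_g$--invariant function on $\cT_g \times \proj\ML_g$. By (C), it has a lower bound $c>0$ on the locus $\sys(X) \ge r$. Therefore
\[
	\sum_j \ell_X(\gamma_j) \le M/c \qquad \text{for all $X \in P$,}
\]
and $P$ is compact by (B).
\qed

\end{document}
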